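\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\Pff}{\mathrm{Pff}}
\newcommand{\Rint}{{}^R\!\!\int}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bM}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[The renormalized index theorem for edge metrics]
{A short proof of the renormalized index theorem for edge metrics,
with a correction to the Gauss-Bonnet case}
\author{Claude}
\date{Autonomous unpublished manuscript}

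\begin{document}

\begin{abstract}
Albin's renormalized index formula for Dirac operators of complete edge
metrics is proved without a pseudodifferential or heat calculus. One trace
norm estimate, obtained by differentiating the resolvent along a dilation,
controls the renormalized trace at small, finite and infinite time. The
Gauss-Bonnet part of the theorem is false in its original generality. We
prove it when the base of the boundary fibration is odd dimensional and the
metric is sufficiently even, which includes Poincar\'e-Einstein metrics in
even dimensions, and we show that neither hypothesis can be omitted.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

On a closed manifold, the index of a Dirac operator $\eth$ can be computed by
comparing the supertrace of $e^{-t\eth^2}$ at $t=0$ and at $t=\infty$.
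Melrose \cite{Melrose} showed that the comparison survives on a manifold with
a cylindrical end, once divergent integrals are replaced by their finite
parts. The supertrace then changes with $t$, and the total change is the eta
term of Atiyah, Patodi and Singer \cite{APS}. Albin \cite{Albin} carried this
program over to complete edge metrics, among them the conformally compact
ones. There the null space of $\eth$ can be infinite dimensional, so the
index has to be renormalized too.

The proof in \cite{Albin} builds a heat calculus on a blown-up space, proves
its composition law on a triple space with fourteen boundary faces, and finds
the heat kernel by a parametrix construction. The expansion of the projection
onto the null space is taken from Mazzeo's edge calculus \cite{MazzeoEdge}.
The index theorem, however, involves these kernels only on the diagonal, and
only through finitely many terms of their expansions. We obtain those terms
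directly from the resolvent.

\subsection{Summary and statement of results}

Let $M$ be the interior of a compact $m$-dimensional manifold $\bM$ whose
boundary is the total space of a fibration $\phi:\partial M\to B$ with fiber
$F$. Throughout, $b=\dim B>0$. Fix a boundary defining function (bdf) $x$, and
write $y$ and $z$ for coordinates on $B$ and $F$. An \emph{edge metric} is a
metric on $M$ that near $\partial M$ is a quadratic form in $dx/x$, $dy/x$,
$dz$, smooth and positive definite up to $x=0$. If $F$ is a point, these are
the conformally compact metrics. A \emph{product edge metric} is one given
near $\partial M$ by
\begin{equation}\label{Product}
 \frac{dx^2}{x^2}+\frac{\phi^*g_B}{x^2}+g_F ,
\end{equation}
with $g_B$ a metric on $B$ and $g_F$ a symmetric tensor on $\partial M$ that
is positive on the fibers.

The renormalized integral $\Rint\mu$ of a density is the finite part at $s=0$
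of the continuation of $\int x^s\mu$. Applied to a Schwartz kernel on the
diagonal, it defines ${}^R\Tr$ and ${}^R\Str$. The renormalized index
${}^R\Ind(\eth)$ is ${}^R\Str(P)$, where $P$ projects orthogonally onto the
$L^2$ null space of $\eth$. We write $\AS$ for the Atiyah-Singer density,
$\cl$ for Clifford multiplication, and
\[
 \eta(t)=\frac12\,\Res_{s=0}\,
 \Str\Big(x^s\cl\big(\tfrac{dx}{x}\big)\,\eth\,e^{-t\eth^2}\Big),
 \qquad {}^R\eta=\int_0^\infty\eta(t)\,dt .
\]
That these continuations exist is part of what we prove.

\begin{theorem}\label{Main}
Let $\eth$ be a generalized Dirac operator of an edge metric. For every bdf
and every $T>0$,
\begin{equation}\label{FiniteTime}
 \Rint\AS+\int_0^T\eta(t)\,dt={}^R\Str\big(e^{-T\eth^2}\big).
\end{equation}
Consequently
\begin{equation}\label{Formula}
 \Rint\AS+{}^R\eta=\lim_{t\to\infty}{}^R\Str\big(e^{-t\eth^2}\big),
\end{equation}
and each side exists whenever the other does. If $\eth$ has closed range,
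then ${}^R\Ind(\eth)$ is defined, and both sides exist and are equal to it.
\end{theorem}

This is the general formula of \cite[Theorems 1.3 and 6.2]{Albin}, with
${}^R\eta$ normalized as in the first of these. (Numbers refer to the arXiv
version.) Theorem 1.3 of \cite{Albin} goes on to make two assertions about
the Gauss-Bonnet operator $\eth_{GB}=d+d^*$, for every $b>0$. One is that the
limit in \eqref{Formula} is ${}^R\Ind(\eth_{GB})$, and the other is that
${}^R\eta=0$. \emph{Both assertions are false in that generality}, so this
part of the theorem cannot be proved as stated. We prove each of them under
an additional hypothesis.

Extend $g$ smoothly, as a form in $dx/x$, $dy/x$, $dz$, to small negative
$x$, and let $\iota$ be the reflection $x\mapsto-x$. For odd $b$, call the
pair $(g,x)$ \emph{even} if in some collar
\begin{equation}\label{Even}
\begin{gathered}
 g=\frac{dx^2}{\alpha^2x^2}+\frac{\phi^*g_B}{x^2}+g_F+O(x),\\
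 g-\iota^*g=x^b\sum_{i,j} h_{ij}(y,z)\frac{dy^i\,dy^j}{x^2}+O(x^{b+1}),
 \qquad \mathrm{tr}_{g_B}h=0 .
\end{gathered}
\end{equation}
Here $\alpha$ is a positive function on $B$, and errors are measured in the
coframe $dx/x$, $dy/x$, $dz$.

\begin{theorem}\label{GB}
Let $g$ be an edge metric with $b$ odd.
\begin{itemize}
\item[(a)] The operator $\eth_{GB}$ has closed range. Hence the limit in
\eqref{Formula} exists, and
$\Rint\Pff+{}^R\eta={}^R\Ind(\eth_{GB})$ for every bdf.
\item[(b)] If $(g,x)$ is even, then $\eta(t)=0$ for all $t$, and
\[
 \Rint\Pff={}^R\Ind(\eth_{GB}).
\]
\end{itemize}
\end{theorem}

Part (b) covers every product edge metric with $b$ odd. In even dimensions it
covers smoothly conformally compact Einstein metrics with a geodesic bdf
\cite{Graham}, and the conformally compact metrics that are even below $x^m$
considered in \cite[\S8]{Albin}. The conclusions of \cite{Albin} about the
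renormalized index of these last two classes therefore stand.

\begin{theorem}\label{Examples}
\begin{itemize}
\item[(a)] There are asymptotically hyperbolic metrics on the disc for which
${}^R\eta\neq0$ and $\Rint\Pff\neq{}^R\Ind(\eth_{GB})$, for every bdf.
\item[(b)] There is a product edge metric with $m=4$ and $b=2$ for which
$\eth_{GB}$ has a finite dimensional null space and the limit in
\eqref{Formula} equals $\Rint\Pff$, but differs from the index.
\end{itemize}
\end{theorem}

The first example contradicts the pointwise identity in
\cite[Theorem 7.1]{Albin}. The second contradicts the spectral gap asserted
at the end of \cite[\S2]{Albin}. We do not decide whether the limit in
\eqref{Formula} always exists for $\eth_{GB}$ when $b$ is even.

\subsection{The method and earlier work}

Since $\dvol$ grows like $x^{-b-1}$, renormalization requires a Taylor
expansion in $x$ to just beyond order $b$. On the diagonal, $x\partial_x$ is
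realized by conjugating with a dilation centered at a boundary fiber. Each
derivative along the dilation puts a factor of $x$ into a product of
resolvents, and each such factor gives an operator in the Schatten class
$\mathcal L^{b+1}$. After $b+1$ derivatives the product is trace class, which
is the bound needed on the Taylor remainder. This argument, in
\S\ref{sec:Expansion}, replaces both calculi. It treats the heat kernel and
the projection together, and it says nothing about either away from the
diagonal.

The outline of \S\ref{sec:Index} is that of \cite{Melrose} and \cite{Albin}.
Bohlen and Schrohe \cite{BS} proved \eqref{Formula} on Lie manifolds by
Getzler rescaling on an adiabatic groupoid. They assume that the groupoid heat
kernel is smooth, a property studied by So \cite{So}, and they identify the
limit with the index for Fredholm operators, under further hypotheses on the
groupoid. The closest precedent for our estimate is the work of Bouclet
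\cite{Bouclet}. He uses Schatten classes to show that high order Taylor
remainders of $f(P_0+\eps(P_1-P_0))$ are trace class on asymptotically
hyperbolic manifolds. The dilations are those defining the normal operator in
\cite{MazzeoEdge}, and continuing a zeta function by means of commutators
follows an idea of Higson \cite{Higson}.

In \S\ref{sec:GB}, the homotopy operators are of the kind used by Cheeger
\cite{Cheeger} and Zucker \cite{Zucker}. The conformally compact case of
Theorem \ref{GB}(a) rests on a closed range statement first proved by Mazzeo
\cite{MazzeoHodge}, and the $L^2$ harmonic forms of edge metrics were
determined by Hunsicker and Mazzeo \cite{HM}; we use neither result. The
reflection in the base variables is taken from \cite[\S8]{Albin}, and the
trace-free condition from \cite{AlbinPE}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Edge Operators}\label{sec:Edge}
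%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Edge vector fields are the smooth vector fields on $\bM$ that are tangent to
the fibers of $\phi$ along $\partial M$. They form a Lie algebra, locally
spanned by $x\partial_x$, $x\partial_{y_i}$, $\partial_{z_j}$, and generate
the edge differential operators. A generalized Dirac operator $\eth$ is the
Dirac operator of a $\mathbb Z/2$-graded Hermitian Clifford module
$E\to\bM$, with a Clifford connection whose derivatives along edge vector
fields preserve $C^\infty(\bM;E)$. It is an edge operator of order one. We
denote the grading by $\gamma$.

Fix a collar with first coordinate $x$. Over a coordinate ball in $B$,
trivialize $\phi$ and identify $E$ with the pull-back of a bundle on $F$. For
a small $x_0>0$ this gives charts
\[
 \U_r=\{0\le x<rx_0,\ |y|<r\}\times F,\qquad r\le5,
\]
and finitely many of the sets $\U_1$ cover $\{x<x_0\}$. For $|v|<1$ the
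dilations
\begin{equation}\label{Dilation}
 D_\eps(\hat x,\hat y,z)=(\eps\hat x,\ v+\eps\hat y,\ z)
\end{equation}
preserve $x\partial_x$, $x\partial_{y_i}$, $\partial_{z_j}$ and the density
$x^{-b-1}dx\,dy\,dz$. They pull $g$ and the connection back to families which,
on compact subsets of $X=\mathbb R^+\times\mathbb R^b\times F$, are smooth in
$(\eps,v)$ down to $\eps=0$. Thus $M$ and $E$ have bounded geometry.

We use the following standard consequences \cite[\S2]{Roe}, \cite{Shubin}.
The operator $\eth$ is essentially self-adjoint. The Sobolev space $H^k$,
$k\in\mathbb Z$, can be normed either by $\|(\eth+i)^k\omega\|$ or through a
uniform partition of unity. An edge operator of order $r$ is bounded
$H^{k+r}\to H^k$, and so is multiplication by $x^\kappa$, $\kappa\ge0$, with
$r=0$. If $A:H^{-l}\to H^l$ is bounded and $l>m/2+j$, then the kernel $K_A$
is $C^j$, and its supremum is at most a constant times the norm of $A$. We
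then write
\[
 \tau(A)=\mathrm{tr}\,K_A(p,p)\,\dvol .
\]
This density does not depend on the volume form used to define $K_A$. If $A$
is also trace class, then $\Tr(\varphi A)=\int\varphi\,\tau(A)$ for
$\varphi\in C_c^\infty(M)$, and so
\begin{equation}\label{TraceNorm}
 \int_M|\tau(A)|\le\|A\|_{\mathcal L^1}.
\end{equation}

\begin{lemma}\label{Schatten}
If $\kappa(b+1)>b$, then $x^\kappa:H^{k+m+1}\to H^k$ belongs to
$\mathcal L^{b+1}$ for every $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
Take a uniform partition of unity subordinate to small balls with centers
$p_\nu$. It factors $x^\kappa$, up to bounded maps, through a direct sum of
multiplication operators $H^{k+m+1}(\mathbb T^m)\to H^k(\mathbb T^m)$. The
inclusion between these spaces is trace class, so the $\nu$th summand has
$\mathcal L^{b+1}$ norm at most $Cx(p_\nu)^\kappa$. Finally,
$\sum_\nu x(p_\nu)^{\kappa(b+1)}\le C\int x^{\kappa(b+1)}\dvol<\infty$.
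\end{proof}

Put $G(\zeta)=(\eth-\zeta)^{-1}$ and $\jap\zeta=1+|\zeta|$. The next lemma is
the conjugation argument of Combes and Thomas \cite{CT}.

\begin{lemma}\label{Weights}
Fix $a>0$ and $k_0$. If $\delta>0$ is small enough, then $G(\zeta)$ and
$x^{-\delta}G(\zeta)x^\delta$ map $H^k\to H^{k+1}$ with norm at most
$C\jap\zeta$, for $|k|\le k_0$ and all $\zeta$ at distance at least $a$ from
the spectrum of $\eth$.
\end{lemma}

\begin{proof}
On $H^k$ the norm of $G=G(\zeta)$ is at most $1/a$, and
$(\eth+i)G=1+(\zeta+i)G$. This gives the first bound. Next,
$x^{-\delta}\eth x^\delta=\eth+\delta\cl(dx/x)$, and $\cl(dx/x)$ is bounded
on $H^k$. For small $\delta$ the operator
$G_\delta=G\,(1+\delta\cl(dx/x)G)^{-1}$ therefore obeys the same kind of
bound. It satisfies $(\eth-\zeta)x^\delta G_\delta=x^\delta$, so
$x^\delta G_\delta=Gx^\delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
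\section{Renormalization}\label{sec:Ren}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mu$ be a continuous density with
$\|\mu\|_\infty=\sup|\mu/\dvol|<\infty$. Integrating it over the level sets
of $x$ gives a density $u(x)\,x^{-b-1}dx$ on $(0,x_0)$, with
$|u|\le C\|\mu\|_\infty$. For $0<\delta<1$, call $\mu$
\emph{$\delta$-regular} if there are constants $u_0,\dots,u_b$ such that
\[
 u(x)=\sum_{j\le b}u_jx^j+r(x),\qquad
 [\mu]_\delta:=\sup_{0<x<x_0}x^{-b-\delta}|r(x)|<\infty ,
\]
and set $\|\mu\|_\delta=\|\mu\|_\infty+[\mu]_\delta$. Every element of
$C^\infty(\bM)\,\dvol$ is $\delta$-regular.

For such $\mu$, termwise integration over $x<\eps$ continues $\int x^s\mu$
from $\operatorname{Re}s>b$ to $\operatorname{Re}s>-\delta$. The pole at
$s=0$ is at most simple. Its residue is $\Res\mu:=u_b$, and the finite part
is, for any $\eps\le x_0$,
\begin{equation}\label{FP}
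 \Rint\mu=\int_{x>\eps}\mu+\sum_{j<b}\frac{u_j\,\eps^{j-b}}{j-b}
 +u_b\log\eps+\int_0^\eps r(x)\frac{dx}{x^{b+1}} .
\end{equation}
In particular $\Rint\mu$ is also the constant term of $\int_{x>\eps}\mu$ as
$\eps\to0$.

\begin{lemma}\label{Interp}
For $0<\eps\le x_0$,
\[
 \Big|\Rint\mu\Big|+|\Res\mu|\le C\,(1+|\log\eps|)
 \big(\eps^{-b}\|\mu\|_\infty+\eps^\delta[\mu]_\delta\big).
\]
\end{lemma}

\begin{proof}
The polynomial $\sum u_jx^j$ is bounded on $(0,\eps)$ by
$C\|\mu\|_\infty+\eps^{b+\delta}[\mu]_\delta$. All norms on polynomials of
degree at most $b$ are equivalent, so after rescaling the same bound holds,
up to a constant, for each $|u_j|\eps^j$. Insert this in \eqref{FP}, and use
that $\{x>\eps\}$ has volume $O(\eps^{-b})$.
\end{proof}

So $\Rint$, $\Res$ and the $u_j$ are continuous for $\|\cdot\|_\delta$. We
will also integrate families of densities over a parameter. If the family is
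continuous for $\|\cdot\|_\infty$ and its norms $\|\cdot\|_\delta$ have an
integrable majorant, the expansion of $u$ can be integrated term by term. The
integral is then $\delta$-regular, and $\Res$ commutes with the integration.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion on the Diagonal}\label{sec:Expansion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Set $N=2(m+1)(b+1)$. A bounded operator $H^{-N/2}\to H^{N/2}$ then has a
$C^{b+1}$ kernel.

\begin{proposition}\label{Key}
Let $0<a\le1$ and $Q\in C^\infty(\bM;\operatorname{End}E)$. There are
$\delta>0$, $n$ and $C$ such that, for every $\zeta$ at distance at least $a$
from the spectrum, the operator $A=Q\,G(-i)^NG(\zeta)$ satisfies
\[
 \|\tau(A)\|_\delta\le C\jap\zeta^n .
\]
\end{proposition}

\begin{proof}
The bound on $\|\tau(A)\|_\infty$ follows from Lemma \ref{Weights}. In a
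chart write $\tau(A)=k(x,y,z)\,x^{-b-1}dx\,dy\,dz$. We will show that
\begin{equation}\label{Goal}
 \int_{\U_1}x^{-\delta}\,|\partial_x^{b+1}k|\,dx\,dy\,dz\le C\jap\zeta^n .
\end{equation}
A partition of unity on $B$ then gives the same bound for
$S=\int_0^{x_0}x^{-\delta}|u^{(b+1)}|\,dx$. Hence $u$ is $C^b$ up to $x=0$,
and its Taylor remainder is at most
$x^b\int_0^x|u^{(b+1)}|\le x^{b+\delta}S$, as required.

\smallskip
\emph{Step 1: differentiating along a dilation.}
Let $\psi_r(x,y)$ be a smooth cutoff equal to $1$ on $\U_r$ and supported in
$\U_{r+1}$. For $|v|<1$ consider the vector field
\[
 R_v=\psi_4\,\big(x\partial_x+(y-v)\cdot\partial_y\big)
\]
on $\bM$. Let $\Phi_\lambda$ be pull-back of sections by its flow at time
$\log\lambda$, using the trivialization of $E$. The flow maps boundary fibers
to boundary fibers, so it preserves edge vector fields and the spaces $H^k$.
For an operator $L$ put
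\[
 L_\lambda=\Phi_\lambda L\Phi_\lambda^{-1},\qquad
 L^{(j)}=\partial_\lambda^jL_\lambda\big|_{\lambda=1}.
\]
If $L$ is an edge operator, then $L_\lambda$ is a smooth family of edge
operators. Therefore $G(\zeta)_\lambda=(\eth_\lambda-\zeta)^{-1}$ is smooth
in $\lambda$ in the norm of maps $H^k\to H^{k+1}$, and $A_\lambda$ is smooth
in the norm of maps $H^{-N/2}\to H^{N/2}$.

In $\U_4$ and for $\lambda$ near $1$, the flow is
$(x,y,z)\mapsto(\lambda x,v+\lambda(y-v),z)$, which preserves
$x^{-b-1}dx\,dy\,dz$. As $\tau(A_\lambda)$ is the pull-back of $\tau(A)$, its
coefficient at $p=(x,v,z)\in\U_1$ is $k(\lambda x,v,z)$. Differentiating
$b+1$ times in $\lambda$ gives
\begin{equation}\label{Deriv}
 \tau\big(A^{(b+1)}\big)=\partial_x^{b+1}k\;dx\,dy\,dz
 \qquad\text{at }p=(x,v,z).
\end{equation}

\smallskip
\emph{Step 2: each derivative produces a small factor.}
Call the functions
\[
 x,\qquad w_0=1-\psi_1,\qquad w_i=\psi_3\,(y_i-v_i)\quad(1\le i\le b)
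\]
\emph{small}. Each $w_i$, including $w_0$, vanishes at $p$ and is constant on
the boundary fibers.

Let $L$ be $\eth$ or $Q$. Then $L^{(j)}$ is a polynomial in
$\operatorname{ad}R_v$ applied to $L$, so it is an edge operator depending
polynomially on $v$. In $\U_4$ the flow fixes $x\partial_x$, $x\partial_y$
and $\partial_z$, and acts only on the coefficients of $L$. There
\[
 L^{(j)}=\sum_{i+|J|=j}\frac{j!}{i!\,J!}\;x^i(y-v)^J\,
 \partial_x^i\partial_y^JL ,
\]
where the derivatives act on the coefficients. In $\psi_2L^{(j)}$ we may
replace each $y_i-v_i$ by $w_i$, while
$(1-\psi_2)L^{(j)}=w_0^j\,(1-\psi_2)L^{(j)}$. Thus $L^{(j)}$ is a sum of
terms, each consisting of $j$ small factors times an edge operator of order
at most that of $L$.

By a \emph{word} we mean a product of small factors, of the resolvents
$G(\zeta)$ and $G(-i)$, and of edge operators of order at most one that
depend polynomially on $v$. Its \emph{order} is the sum of the orders of its
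factors, with resolvents counted as $-1$ and small factors as $0$. By the
Leibniz rule and
$\partial_\lambda G_\lambda=-G_\lambda(\partial_\lambda\eth_\lambda)G_\lambda$,
the operator $A^{(b+1)}$ is a finite sum of words of order at most $-N$,
each with $b+1$ small factors.

\smallskip
\emph{Step 3: trading $w_i$ for $x$.}
If $w$ is constant on the boundary fibers and $V$ is an edge vector field,
then $Vw\in xC^\infty(\bM)$. So for $L$ of order at most one and $G$ a
resolvent,
\[
 Lw_i=w_iL+xL',\qquad Gw_i=w_iG-G\,xL''\,G,
\]
with $L'$ and $L''$ of order zero. Use these identities to move the leftmost
$w_i$ of a word to its left end. The resulting word has a kernel vanishing at
$(p,p)$, because $w_i(p)=0$. Every correction term has one $w_i$ fewer, one
$x$ more, and no larger order. By induction on the number of factors $w_i$,
and after expanding the polynomials in $v$, \eqref{Deriv} becomes
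\begin{equation}\label{Words}
 \partial_x^{b+1}k\;dx\,dy\,dz=\sum_\nu y^{J_\nu}\,\tau(W_\nu)
 \qquad\text{on }\U_1 .
\end{equation}
The sum is finite, and its form does not depend on $\zeta$. Each $W_\nu$ is a
word of order at most $-N$ that is independent of $v$ and whose $b+1$ small
factors are all equal to $x$.

\smallskip
\emph{Step 4: H\"older's inequality.}
Write such a word as $W=W'xW''$, displaying its first small factor. Then
\[
 x^{-\delta}W=(x^{-\delta}W'x^\delta)\;x^{1-\delta}\;W'' .
\]
Take $\delta<1/(b+1)$, small enough for Lemma \ref{Weights} to apply on the
finitely many Sobolev spaces that occur. Conjugation by $x^\delta$ preserves
edge operators. So every factor on the right is bounded between Sobolev
spaces according to its order, with norm $O(\jap\zeta)$.

Now regard each of the $b+1$ powers of $x$ as an operator
$H^{k+m+1}\to H^k$. By Lemma \ref{Schatten} it lies in $\mathcal L^{b+1}$.
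This costs $(m+1)(b+1)\le N$ derivatives in all, so the product still maps
$L^2$ to $L^2$. H\"older's inequality for Schatten norms gives
$\|x^{-\delta}W\|_{\mathcal L^1}\le C\jap\zeta^n$. Together with
\eqref{TraceNorm} and \eqref{Words}, this proves \eqref{Goal}.
\end{proof}

We apply the proposition on the boundaries of three regions. The first is the
strip $\Omega_1=\{|\operatorname{Im}\zeta|\le1\}$. If $\eth$ has closed
range, its spectrum misses $\{0<|\zeta|<3a\}$ for some $a\le1$, and we also
use
\[
 \Omega_2=\{|\zeta|\le a\},\qquad
 \Omega_3=\{|\operatorname{Im}\zeta|\le a,\ |\operatorname{Re}\zeta|\ge2a\}.
\]

\begin{corollary}\label{Functions}
Let $\Omega$ be one of these regions and $Q\in C^\infty(\bM;\operatorname{End}E)$.
There are $\delta$, $n$, $C$ such that, for every $f$ holomorphic near
$\Omega$ and rapidly decreasing in $\Omega$,
\[
 \big\|\tau\big(Q\,(1_\Omega f)(\eth)\big)\big\|_\delta
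 \le C\sup_{\Omega}\,\jap\zeta^n|f(\zeta)| .
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{Key} under the integral in Cauchy's formula
\begin{equation}\label{Cauchy}
 (1_\Omega f)(\eth)=-\frac1{2\pi i}\int_{\partial\Omega}
 (\zeta+i)^Nf(\zeta)\,G(-i)^NG(\zeta)\,d\zeta ,
\end{equation}
and increase $n$ by $N+2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Index Theorem}\label{sec:Index}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Set
\[
 \mu_t=\tau\big(\gamma e^{-t\eth^2}\big),\qquad
 \nu_t=\tau\big(\gamma\cl(\tfrac{dx}x)\,\eth\,e^{-t\eth^2}\big).
\]
By Corollary \ref{Functions} for $\Omega_1$, these densities are
$\delta$-regular and depend continuously on $t>0$ in $\|\cdot\|_\delta$.
Hence ${}^R\Str(e^{-t\eth^2})=\Rint\mu_t$ and $\eta(t)=\frac12\Res\nu_t$ are
defined.

The remaining input is the local index theorem, in the following form. On a
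manifold of bounded geometry, $\mu_t$ has an asymptotic expansion as $t\to0$
with remainders uniform over $M$. Its coefficients are universal polynomials
in the curvatures and their covariant derivatives \cite[\S2]{Roe}. The
negative powers of $t$ vanish and the constant term is $\AS$
\cite[Theorem 4.1]{BGV}. Thus, for each $K$,
\begin{equation}\label{Local}
 \mu_t=\AS+\sum_{0<j<K}t^j\alpha_j+\rho_t,\qquad
 \|\rho_t\|_\infty=O(t^K).
\end{equation}
(If $m$ is odd, all the coefficients vanish, since locally the Clifford volume
element is odd and commutes with $\eth$.) Edge vector fields preserve
$C^\infty(\bM)$ and are closed under brackets, so $\AS$ and the $\alpha_j$
lie in $C^\infty(\bM)\,\dvol$.

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{Finite time.} Let $\varphi\in C_c^\infty(M)$ and
$Y=\eth e^{-t\eth^2}$. The operator $Y$ is odd and commutes with $\eth$, so
$\Str(\eth\varphi Y)=-\Str(\varphi\eth Y)$. Since
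$[\eth,\varphi]=\cl(d\varphi)$, it follows that
\[
 \partial_t\Str\big(\varphi e^{-t\eth^2}\big)=-\Str(\varphi\eth Y)
 =\tfrac12\Str\big(\cl(d\varphi)Y\big).
\]
Integrate over $t_0\le t\le T$ and take $\varphi=x^s\theta(x/\eps)$, where
$\theta$ is $0$ near $0$ and $1$ near $\infty$. For $\operatorname{Re}s>b$,
dominated convergence as $\eps\to0$ gives
\[
 \int_M x^s(\mu_T-\mu_{t_0})=\frac s2\int_M x^s\int_{t_0}^T\nu_t\,dt .
\]
Taking finite parts at $s=0$, we get
\begin{equation}\label{Trans}
 \Rint\mu_T-\Rint\mu_{t_0}=\int_{t_0}^T\eta(t)\,dt .
\end{equation}

\emph{Small time.} Corollary \ref{Functions} gives $[\mu_t]_\delta=O(t^{-n})$
as $t\to0$, for some $n$. The remainder in \eqref{Local} therefore satisfies
$[\rho_t]_\delta=O(t^{-n})$, with the same $n$ for every $K$. Choose
$K>b(n+1)/\delta$ and apply Lemma \ref{Interp} with $\eps=t^{(n+1)/\delta}$.
This shows $\Rint\rho_t\to0$, and hence $\Rint\mu_t\to\Rint\AS$. Letting
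$t_0\to0$ in \eqref{Trans} proves \eqref{FiniteTime}, including the
convergence of the integral at $0$. Formula \eqref{Formula} follows.

\emph{Large time.} Suppose that $\eth$ has closed range. Then
$P=1_{\Omega_2}(\eth)$, so $\tau(QP)$ is $\delta$-regular for every $Q$. In
particular the renormalized dimensions of the two halves of the null space,
and the renormalized index, are defined. Moreover $e^{-t\eth^2}-P$ is
$(1_{\Omega_3}f)(\eth)$ with $f(\zeta)=e^{-t\zeta^2}$. On $\Omega_3$ we have
$\operatorname{Re}\zeta^2\ge\frac34(\operatorname{Re}\zeta)^2\ge3a^2$.
Corollary \ref{Functions} and Lemma \ref{Interp} now give
\[
 {}^R\Str\big(e^{-t\eth^2}\big)-{}^R\Ind(\eth)=O\big(e^{-3a^2t}\big)
 \qquad\text{as }t\to\infty. \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Gauss-Bonnet Theorem}\label{sec:GB}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

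From now on $\eth=\eth_{GB}$ acts on forms graded by the parity of the
degree, so that $\AS=\Pff$. Given Theorem \ref{Main}, the two propositions of
this section prove Theorem \ref{GB}.

\subsection{Closed range}

\begin{proposition}\label{Closed}
If $b$ is odd, then $\eth_{GB}$ has closed range.
\end{proposition}

\begin{proof}
The ranges of $d$ and $d^*$ are orthogonal, and one is closed if the other
is, so it is enough to treat $d$. Let $Z$ be the space of closed $L^2$ forms.
We claim that
\begin{equation}\label{Poincare}
 \dist(\omega,Z)\le C\big(\|d\omega\|+\|x\omega\|\big)
\end{equation}
for smooth compactly supported $\omega$, and hence, by completeness, on the
domain of $d$.

Assume this for the moment. If the range of $d$ were not closed, there would
be unit vectors $\omega_n\perp Z$ with $d\omega_n\to0$. They are coclosed,
hence bounded in $H^1$, and any weak limit lies in $Z\cap Z^\perp=0$. Since
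$x:H^1\to L^2$ is compact by Rellich's theorem, $x\omega_n\to0$. This
contradicts \eqref{Poincare}.

To prove the claim, use a partition of unity whose members are constant on
the boundary fibers, so that their differentials are $O(x)$. The interior
piece of $\omega$ is bounded by $C\|x\omega\|$. We may therefore assume that
$\omega$ is supported in a chart $\U_1$. All forms constructed below are
supported in $\U_3$, where $g$ is uniformly equivalent to the product of
$x^{-2}(dx^2+dy^2)$ with a fixed metric on $F$. We compute in this product
metric.

Hodge theory on $F$ gives bounded operators $\Pi$ and $K_F$, acting along the
fibers, with $1-\Pi=dK_F+K_Fd$. Here $\Pi$ is the projection onto
fiber-harmonic forms, and $K_F$ is $d_F^*\Delta_F^{-1}$ with the usual sign.
So $\omega-\Pi\omega$ is within $C\|d\omega\|$ of the closed form
$dK_F\omega$. Expand $\Pi\omega$ in an orthonormal basis of harmonic forms on
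$F$. As $\Pi$ commutes with $d$, this reduces the claim to the case of a
$j$-form $\beta$ in the variables $(x,y)$ alone.

In terms of the Euclidean pointwise norm,
\[
 \|\beta\|^2=\int x^q|\beta|^2\,dx\,dy,\qquad
 \|d\beta\|^2=\int x^{q+2}|d\beta|^2\,dx\,dy,\qquad q=2j-b-1 .
\]
Because $b$ is odd, $q$ is even, and in particular $q\neq-1$. Let $K$ be
contraction with $\partial_x$ followed by $-\int_x^\infty$ if $q\ge0$, and by
$\int_0^x$ if $q\le-2$. Cartan's formula and Hardy's inequality give
\[
 \beta=dK\beta+Kd\beta,\qquad
 \|Kd\beta\|\le\frac2{|q+1|}\,\|d\beta\| .
\]
If $q\ge0$, then $dK\beta$ is a closed $L^2$ form supported in $\U_1$, and we
are done. If $q\le-2$, take $\theta(x)$ equal to $1$ for $x\le x_0$ and to
$0$ for $x\ge2x_0$. The closed form
\[
 d(\theta K\beta)=\beta-\theta\,Kd\beta+d\theta\wedge K\beta
\]
is then close enough to $\beta$. Indeed, by Cauchy-Schwarz and $q+2\le0$,
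\[
 \|d\theta\wedge K\beta\|^2\le C\int|\beta|^2\,dx\,dy\le C'\|x\beta\|^2 .
 \qedhere
\]
\end{proof}

\subsection{Vanishing of the eta invariant}

For a function $f$ put $\nu(f)=\tau\big(\gamma\cl(dx/x)f(\eth)\big)$. Fix
$t>0$ and let $f_T$ be obtained from $\zeta e^{-t\zeta^2}$ by multiplying its
Fourier transform by $\theta(\cdot/T)$, where $\theta\in C_c^\infty(-1,1)$ is
even and equal to $1$ near $0$. That Fourier transform and its derivatives
have Gaussian decay. Hence $f_T\to\zeta e^{-t\zeta^2}$ uniformly on
$\Omega_1$, with any polynomial weight, and Corollary \ref{Functions} gives
\begin{equation}\label{Approx}
 2\eta(t)=\lim_{T\to\infty}\Res\nu(f_T).
\end{equation}
By unit propagation speed for $e^{ir\eth}$, the value of $\nu(f_T)$ at a
point depends only on the metric and on $dx/x$ in the ball of radius $T$
about that point \cite{CGT}.

\begin{proposition}\label{Vanish}
If $b$ is odd and $(g,x)$ is even, then $\eta(t)=0$ for all $t>0$.
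\end{proposition}

\begin{proof}
Fix $T$ and a boundary point $(v,z)$, and let $g_\eps=D_\eps^*g$, with
$D_\eps$ as in \eqref{Dilation}. On each compact subset of $X$ this is a
smooth family of metrics for small $\eps$ \emph{of either sign}. By
\eqref{Even}, $g_0$ is the product of a metric of constant negative curvature
with a metric on $F$. It is complete, and invariant under the orthogonal
group $O(b)$ of $g_B(v)$ acting on $\hat y$.

Let $o=(1,0,z)$, and let $X_T$ be the closed $g_0$-ball of radius $2T$ about
$o$. A metric $\hat g$ on $X_T$ that is close to $g_0$ can be patched, by a
fixed cutoff near $\partial X_T$, into a fixed closed Riemannian manifold.
Define $I(\hat g)$ by
\[
 \tau\big(\gamma\cl(d\hat x/\hat x)f_T(\eth_{\hat g})\big)
 =I(\hat g)\,d\hat x\,d\hat y\,dz\qquad\text{at }o .
\]
By finite propagation, $I(\hat g)$ does not depend on the patching, and so
$I$ is $O(b)$-invariant. It is smooth along smooth finite dimensional
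families of metrics, as one sees by differentiating the resolvents in
\eqref{Cauchy} on the closed manifold. Finite propagation also gives, for
small $x>0$,
\[
 \nu(f_T)=I(g_x)\,x^{-b-1}dx\,dy\,dz\qquad\text{at }(x,v,z).
\]
The function $I(g_\eps)$ is smooth in $\eps$ and, locally, in the parameters
$(v,z)$. So $\Res\nu(f_T)$ is the integral over $\partial M$ of its $\eps^b$
coefficient.

Let $\sigma=-1\in O(b)$. Then $D_{-\eps}\circ\sigma=\iota\circ D_\eps$, and
\eqref{Even} gives
\[
 \sigma^*g_{-\eps}=g_\eps-\eps^b\hat h+O(\eps^{b+1}),\qquad
 \hat h=\hat x^{b-2}\sum_{i,j} h_{ij}(v,\cdot)\,d\hat y^i\,d\hat y^j .
\]
Therefore
\[
 I(g_\eps)-I(g_{-\eps})=\eps^b\,I'(g_0)\hat h+O(\eps^{b+1}).
\]
The linear functional $I'(g_0)$ is $O(b)$-invariant, and the $O(b)$-average
of $\hat h$ is zero because $h$ is trace-free. Hence $I'(g_0)\hat h=0$. Since
$b$ is odd, the $\eps^b$ coefficient of $I(g_\eps)$ vanishes. Thus
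$\Res\nu(f_T)=0$ for every $T$, and \eqref{Approx} finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Examples}\label{sec:Examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We conclude by proving Theorem \ref{Examples}.

\subsection{A metric that is not even}

On the unit disc $\{|w|<1\}$, with Euclidean area element $dA$, consider
\[
 g=e^{2\kappa(1-|w|^2)}\,\frac{4|dw|^2}{(1-|w|^2)^2},\qquad\kappa\neq0 .
\]
This metric is asymptotically hyperbolic. The formula for the curvature under
a conformal change gives
\[
 \Pff=-\frac{2\,dA}{\pi(1-|w|^2)^2}+\frac{2\kappa}{\pi}\,dA .
\]
The area is infinite, so there are no $L^2$ harmonic forms in degree $0$ or
$2$. In degree $1$, the $L^2$ norm is conformally invariant and the harmonic
forms are the sums of a holomorphic and an antiholomorphic $L^2$ form. Each
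kind contributes the Bergman density $\pi^{-1}(1-|w|^2)^{-2}dA$ to $\tau(P)$.
Thus $\Pff-\tau(\gamma P)=\frac{2\kappa}\pi\,dA$, and for every bdf
\[
 \Rint\Pff-{}^R\Ind(\eth_{GB})=2\kappa .
\]
By Theorem \ref{GB}(a), ${}^R\eta=-2\kappa$.

\subsection{An even dimensional base}

Let $S$ be $\mathbb R^2$ with a rotationally symmetric metric $g_S$ that
equals $dr^2+dz^2$, $z\in\mathbb S^1$, for $r\ge1$. Let $\Sigma$ be a closed
oriented surface with $\chi(\Sigma)<0$. Give $M=S\times\Sigma$ the metric
\[
 g=g_S+\varrho(r)^2g_\Sigma ,
\]
where $\varrho>0$ is constant near $r=0$ and equals $e^r$ for $r\ge1$. With
$x=e^{-r}$ for $r\geq1$, this has the form \eqref{Product}, with $B=\Sigma$
and $F=\mathbb S^1$.

For $r>1$ the metric splits off a circle, so $\Pff=0$ there. This remains
true if $\varrho$ is altered in $r>1$ so as to become eventually constant.
Doubling the altered manifold then gives
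$\int\Pff=\frac12\chi(\mathbb S^2\times\Sigma)=\chi(\Sigma)$. Furthermore, in
$r>1$ the operator $dz\wedge{}+\partial_z\lrcorner$ is odd and invertible,
and it anticommutes with $\eth$ and with $\cl(dx/x)$. Since $f_T$ is odd,
finite propagation shows that $\nu(f_T)=0$ near $\partial M$. By
\eqref{Approx} and \eqref{FiniteTime},
\[
 {}^R\Str\big(e^{-t\eth^2}\big)=\chi(\Sigma)<0\qquad\text{for all }t>0 .
\]

It remains to show that the $L^2$ harmonic forms make up a finite dimensional
space concentrated in degree $2$. The renormalized index is then the ordinary
index, and it is nonnegative. The de Rham complex of $\Sigma$ is the sum of
the subcomplexes
\[
 \mathcal C_-=\Omega^0\oplus d\Omega^0,\qquad
 \mathcal C_0=\{\text{harmonic $1$-forms}\},\qquad
 \mathcal C_+=d^*\Omega^2\oplus\Omega^2 .
\]
These induce an orthogonal splitting of the $L^2$ forms on $M$ that commutes
with $d$, and hence a splitting of the harmonic forms. A component of degree
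$j$ on $\Sigma$ carries the weight $\varrho^{2-2j}$ in the squared norm. On
$\mathcal C_0$ this weight is $1$, so the harmonic forms there come from
$L^2$ harmonic forms on $S$. There are none, because $S$ has infinite area
and is conformal to $\mathbb C$. The Hodge star exchanges the other two
summands, so it suffices to consider $\mathcal C_+$.

Let $\omega$ be an $L^2$ harmonic form of pure degree in this summand. Its
pull-back to $\{0\}\times\Sigma$ is a closed element of $\mathcal C_+$. If
the degree is $2$, suppose that this pull-back has integral zero. In every
degree it then equals $d\xi$ with $\xi\in\mathcal C_+$, and the radial
homotopy gives
\[
 \omega=d\beta,\qquad \beta=\xi+\int_0^r\partial_r\lrcorner\,\omega .
\]
The weights for $j=1,2$ are nonincreasing on $r\ge1$, so Hardy's inequality
gives $\beta/(1+r)\in L^2$. Take a cutoff $\theta$ equal to $1$ near $0$.
Since $d^*\omega=0$,
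\[
 \|\omega\|^2=\lim_{R\to\infty}\langle\omega,\theta(r/R)\,d\beta\rangle
 =-\lim_{R\to\infty}\big\langle\omega,d(\theta(r/R))\wedge\beta\big\rangle=0 .
\]
So the harmonic forms in this summand have degree $2$ and span a space of
dimension at most one. Hence
${}^R\Ind(\eth_{GB})\ge0>\chi(\Sigma)$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{Albin} P.~Albin, \emph{A renormalized index theorem for some
complete asymptotically regular metrics: the Gauss-Bonnet theorem},
Adv. Math. \textbf{213} (2007), 1--52; arXiv:math/0512167.

\bibitem{AlbinPE} P.~Albin, \emph{Renormalizing curvature integrals on
Poincar\'e-Einstein manifolds}, Adv. Math. \textbf{221} (2009), 140--169;
arXiv:math/0504161.

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral
asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc.
\textbf{77} (1975), 43--69.

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and
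Dirac operators}, Springer, 1992.

\bibitem{BS} K.~Bohlen and E.~Schrohe, \emph{Getzler rescaling via adiabatic
deformation and a renormalized local index formula}, arXiv:1607.07039.

\bibitem{Bouclet} J.-M. Bouclet, \emph{Generalized scattering phases for
asymptotically hyperbolic manifolds}, arXiv:math/0312381.

\bibitem{Cheeger} J.~Cheeger, \emph{On the Hodge theory of Riemannian
pseudomanifolds}, Proc. Sympos. Pure Math. \textbf{36} (1980), 91--146.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the
geometry of complete Riemannian manifolds}, J. Differential Geom.
\textbf{17} (1982), 15--53.

\bibitem{CT} J.-M. Combes and L.~Thomas, \emph{Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys.
\textbf{34} (1973), 251--270.

\bibitem{Graham} C.~R. Graham, \emph{Volume and area renormalizations for
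conformally compact Einstein metrics}, arXiv:math/9909042.

\bibitem{Higson} N.~Higson, \emph{Meromorphic continuation of zeta functions
associated to elliptic operators}, Contemp. Math. \textbf{365} (2004),
129--142.

\bibitem{HM} E.~Hunsicker and R.~Mazzeo, \emph{Harmonic forms on manifolds
with edges}, arXiv:math/0503318.

\bibitem{MazzeoHodge} R.~Mazzeo, \emph{The Hodge cohomology of a conformally
compact metric}, J. Differential Geom. \textbf{28} (1988), 309--339.

\bibitem{MazzeoEdge} R.~Mazzeo, \emph{Elliptic theory of differential edge
operators I}, Comm. Partial Differential Equations \textbf{16} (1991),
1615--1664.

\bibitem{Melrose} R.~B. Melrose, \emph{The Atiyah-Patodi-Singer index
theorem}, A~K Peters, 1993.

\bibitem{Roe} J.~Roe, \emph{An index theorem on open manifolds I},
J. Differential Geom. \textbf{27} (1988), 87--113.

\bibitem{Shubin} M.~A. Shubin, \emph{Spectral theory of elliptic operators on
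non-compact manifolds}, Ast\'erisque \textbf{207} (1992), 35--108.

\bibitem{So} B.~K. So, \emph{Exponential coordinates and regularity of
groupoid heat kernels}, arXiv:1210.4729.

\bibitem{Zucker} S.~Zucker, \emph{$L_2$ cohomology of warped products and
arithmetic groups}, Invent. Math. \textbf{70} (1982), 169--218.

\end{thebibliography}

\end{document}
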